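\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}{Example}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title{Oriented States, Polynomial Degree and the Slice Genus of Positive Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dye, Kaestner and Kauffman \cite{DKK} that a positive virtual knot diagram with $n$ classical crossings and $r$ Seifert circles has virtual slice genus $(n-r+1)/2$. We also prove the formula for links. The proof uses a mod $2$ complex spanned by the orientations of the bracket states and filtered by the degree of polynomials. Virtual diagrams need no decoration in this description, and the homology can be read off from the definition. A sign rule carries the argument over to the rationals, where it gives the bound $|\overline{s}(K)|\le 2g_s(K)$ for the Rasmussen invariant of \cite{DKK}.
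\end{abstract}

\section{Introduction}

This paper proves, starting from the definitions, that the virtual Seifert surface of a positive virtual link diagram realizes the virtual slice genus. No result about Khovanov homology or about classical knots is assumed.

For classical torus knots the statement is Milnor's conjecture, first proved by Kronheimer and Mrowka \cite{KM} with gauge theory. Rasmussen \cite{Ras} gave a combinatorial proof for all positive classical knots, using Lee's deformation \cite{Lee} of Khovanov homology \cite{Kh}. Virtual knots and their cobordisms were introduced by Kauffman \cite{VKT,VKC}. Dye, Kaestner and Kauffman extended Rasmussen's invariant, his genus bound and his theorem on positive knots to that setting \cite[Section 6]{DKK}. These are the results we reprove. (Their separate application of Khovanov homology to knots with unit Jones polynomial is not treated here.)

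The obstacle in the virtual case is that resmoothing a crossing can turn one cycle into one cycle, and then the usual differential need not square to zero. Following Manturov \cite{Man}, the authors of \cite{DKK} repair it with source-sink orientations, cut loci, a conjugation operator and local and global orders. They then find the homology by means of the Karoubi envelope and checkerboard colorings of surfaces with cross cuts, and follow its generators through the oriented Reidemeister moves. Rushworth's slice genus bounds \cite{Rus} build on this construction. Other constructions of the complex are due to Tubbenhauer \cite{Tub}, using non-orientable cobordisms, and to Baldridge, Kauffman and McCarty \cite{BKM}, using planar diagram codes.

We take as a basis the states \emph{with their cycles oriented}. The differential changes a smoothing whenever the orientation allows it. It never changes the direction of an edge, so the complex is visibly a direct sum of acyclic cubes and of one generator for each orientation of the link. The quantum filtration is the degree of a function of the orientations. This replaces all the apparatus listed above. We also need no formulas for the Reidemeister maps, no mirror duality, and no relation between $s_{min}$ and $s_{max}$.

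The ingredients have a history. Our mod $2$ complex is a virtual form of Bar-Natan's characteristic two theory \cite{BN2,Tur}. Its algebra, $\FF[x]/(x^2+x)$ with the involution $x\mapsto 1+x$ and zero single cycle map, is one of Turaev and Turner's examples of an unoriented field theory \cite[Section 2.2]{TT}, and they obtain virtual link homologies from such theories; see also \cite{Tub}. Splitting Lee's complex by labels on the edges is an idea of Wehrli \cite{We} and of Bar-Natan and Morrison \cite{BNM}. The cancellations for the Reidemeister moves are of the kind used in \cite{Kh,BN1}, and the passage from cobordism maps to genus bounds is Rasmussen's. Our contribution is the description by oriented states and degree, the sign rule that goes with it, and the resulting short proof.

Section 2 fixes notation. Section 3 defines the complex and computes its homology. Section 4 recalls virtual cobordisms and Seifert surfaces. Section 5 proves invariance and the main theorem, Theorem~\ref{thm:main}. The appendix supplies the signs needed over $\QQ$.

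\medskip
\noindent{\bf Remark.} The main theorem does not depend on the appendix. The appendix is there so that the inequality $|\overline{s}|\le 2g_s$ is obtained for the rational invariant of \cite{DKK} itself, as well as for its mod $2$ counterpart.

\section{Background}

Virtual links are oriented virtual link diagrams up to Reidemeister moves and detour moves \cite{VKT}. By a \emph{crossing} we always mean a classical crossing. Cutting a diagram $D$ at its crossings divides it into \emph{edges}, which run straight through the virtual crossings. A component without crossings counts as one edge. Everything we construct depends only on the crossings and on how the edges join them, and so is unchanged by detour moves.

A \emph{state} $S$ is a choice of the $A$- or the $B$-smoothing at every crossing. We regard it as an abstract closed $1$-manifold with $\|S\|$ cycles, and write $i(S)$ for its number of $B$-smoothings. The smoothing that respects the orientation is $A$ at a positive crossing and $B$ at a negative one. Choosing it everywhere gives the \emph{Seifert state}, whose cycles are the \emph{Seifert circles}.

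Throughout, $D$ has $n_+$ positive and $n_-$ negative crossings, $n=n_++n_-$, and $w=n_+-n_-$. It has $r$ Seifert circles, $\ell$ link components and $k$ \emph{pieces}, a piece being a connected component of the graph formed by the edges and crossings. For a knot, $k=\ell=1$. The diagram is \emph{positive} if $n_-=0$.

\section{A Filtered Homology for Virtual Knots}

\subsection{Orientations and Polynomial Degree}

For a closed $1$-manifold $S$, let $V(S)$ be the $\FF$-vector space with basis the orientations of $S$. Identifying an orientation with its indicator function, we also view $V(S)$ as the space of functions on the set of orientations. Label the two orientations of the $j$th cycle by $x_j=0$ and $x_j=1$. Every $f\in V(S)$ is then a unique polynomial of degree at most one in each $x_j$. Relabeling replaces $x_j$ by $1-x_j$, so the total degree of $f$ is well defined. Put
\[ q(f)=\|S\|-2\deg f,\qquad q(0)=+\infty . \]
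On a direct sum, $q$ is the minimum over the components. The notation $\{a\}$ means that $q$ is increased by $a$. A linear map $\phi$ has \emph{filtered degree $a$} if $q(\phi f)\ge q(f)+a$ for all $f$.

We use three maps. Here and below, $O$ is an additional circle.
\begin{itemize}
\item Let $S'$ come from $S$ by resmoothing two arcs at a site $\tau$. The \emph{saddle} $\partial_\tau:V(S)\to V(S')$ sends an orientation of $S$ to the orientation of $S'$ that agrees with it away from $\tau$, or to $0$ if there is none.
\item The \emph{birth} $\iota:V(S)\to V(S\sqcup O)$ sends an orientation to the sum of its two extensions.
\item The \emph{death} $\epsilon:V(S\sqcup O)\to V(S)$ sends an orientation to its restriction.
\end{itemize}
Whether an orientation survives a saddle depends only on its directions at the four ends of the site. Hence maps performed at disjoint places commute.

\begin{lem}\label{lem:local}
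\begin{enumerate}
\item Saddles have filtered degree $-1$.
\item The map $\iota$ identifies $V(S)\{1\}$ with a subspace of $V(S\sqcup O)$, and $\epsilon$ identifies the quotient with $V(S)\{-1\}$, as filtered spaces. In particular, $\iota$ and $\epsilon$ have filtered degree $1$.
\item If the saddle $m$ merges $O$ into a cycle of $S$, then $m\iota=\id$. If the saddle $\Delta$ splits $O$ off a cycle of $S$, then $\epsilon\Delta=\id$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) With suitable labels, a merge is $f(x_1,x_2,\dots)\mapsto f(x,x,\dots)$. It loses a cycle and does not raise the degree. A split is
\[ f(x,\dots)\mapsto(1-x_1-x_2)\,f(x_1,\dots). \]
It gains a cycle and raises the degree by at most one. A saddle from one cycle to one cycle reattaches one of the two remaining segments backwards, so no orientation survives and the map is zero.

(2) Let $x$ be the variable of $O$. An element of $V(S\sqcup O)$ is uniquely $f+xg$ with $f,g\in V(S)$. We have $\iota f=f$, $\epsilon(f+xg)=g$ and $q(f+xg)=\min\{q(f)+1,\,q(g)-1\}$.

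(3) For each orientation of $S$, exactly one orientation of $O$ fits the saddle.
\end{proof}

\subsection{The Complex and its Canonical Generators}

Define
\[ C(D)=\bigoplus_S V(S)\{i(S)+n_+-2n_-\},\qquad \partial=\sum_\tau\partial_\tau , \]
where $\partial_\tau$ changes the crossing $\tau$ from $A$ to $B$, and is zero on states with $B$ at $\tau$. By Lemma~\ref{lem:local}, $\partial$ preserves each filtration level $C_j=\{z: q(z)\ge j\}$. Each of the $2^\ell$ orientations $o$ of the underlying link orients its own Seifert state. This gives a basis element of $C(D)$, which we also call $o$.

\begin{thm}[Compare \cite{Lee,We,BNM} and {\cite[Section 4]{DKK}}]\label{thm:basis}
We have $\partial^2=0$, and the classes $[o]$ form a basis of the homology $H(D)$ of $C(D)$.
\end{thm}

\begin{proof}
An oriented state directs every edge of $D$, and $\partial$ preserves these directions. So $C(D)$, with its filtration ignored, is a direct sum over all ways $c$ of directing the edges. Given $c$, a smoothing is allowed when each of its two arcs joins an incoming end to an outgoing end. At a crossing there are three possibilities.
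\begin{enumerate}
\item The number of incoming ends is not two. No smoothing is allowed.
\item There are two incoming ends, and they are adjacent. Exactly one smoothing is allowed.
\item There are two incoming ends, and they are opposite. Both smoothings are allowed.
\end{enumerate}
The summand of $c$ is the tensor product, over the crossings, of the corresponding complexes $0$, $\FF$ and $\FF\xrightarrow{\id}\FF$. Thus $\partial^2=0$, and the summand is acyclic unless every crossing is of the second kind. That happens exactly when $c$ is an orientation $o$ of the link, and then the summand is spanned by $o$.
\end{proof}

For a class $\xi\in H(D)$, let $q(\xi)$ be the largest value of $q$ on its representatives. Equivalently, $q(\xi)\ge j$ when $\xi$ lies in the image of $H(C_j)$.

\begin{exa}\label{exa:unknot}
For the crossingless unknot $U$, the two orientations $x$ and $1-x$ have $q=-1$, and their sum has $q=1$.
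\end{exa}

\section{Virtual Cobordisms}

\subsection{The Slice Genus}

A \emph{cobordism} \cite{VKC} is a finite sequence of Reidemeister moves, detour moves, births and deaths of isolated circles, and oriented saddles. It traces out an abstract oriented surface $F$ with
\[ \chi(F)=\#\text{births}+\#\text{deaths}-\#\text{saddles}. \]
Its genus is the sum of the genera of the components of $F$. The \emph{slice genus} $g_s(L)$ of a nonempty virtual link $L$ is the least genus of a cobordism from $L$ to $U$.

This minimum is attained by a \emph{connected} cobordism. To see this, cap off $U$ by a death and erase all closed components of the surface from every diagram of the sequence. Each remaining component meets $L$. Connect the components by tubes at the start of the sequence, a tube being a saddle followed by its inverse; detour moves bring any two edges into position for this. Finally remove a disc, by splitting off a small circle and keeping it aside until the end. None of these steps raises the genus.

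\subsection{Seifert Surfaces}

\begin{lem}[\cite{VKC}, {\cite[Section 5]{DKK}}]\label{lem:seifert}
For every diagram of $L$ we have $2g_s(L)\le n-r+2k-\ell$.
\end{lem}

\begin{proof}
A saddle beside a crossing, followed by a first Reidemeister move, performs the oriented smoothing. Do this at every crossing, separate the $r$ Seifert circles by detour moves, and remove them by deaths. The resulting surface has $k$ components and $\ell$ boundary circles, so its genus $g$ satisfies $2k-2g-\ell=r-n$. A final birth produces $U$ without changing $g$.
\end{proof}

\section{A Rasmussen Invariant and the Genus of Positive Links}

\subsection{Invariance}

\begin{prop}\label{prop:reid}
If $D$ and $D'$ differ by a Reidemeister move, there is an isomorphism $H(D)\to H(D')$ that preserves $q$ and sends each $[o]$ to the class of the corresponding orientation of $D'$.
\end{prop}

\begin{proof}
Say that a filtered complex \emph{cancels} if it is a filtered direct sum $P\oplus Q$ of vector spaces, where $Q$ is a subcomplex and the component $P\to Q$ of the differential is an isomorphism preserving $q$. Every filtration level of such a complex is acyclic. By the long exact sequences of the filtration levels, neither the homology nor the function $q$ on it changes if we divide by a subcomplex that cancels, or pass to a subcomplex whose quotient cancels.

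The move takes place in a disc. Omit the overall shift $n_+-2n_-$ for now, so that the orientation of $D$ plays no role. For a crossingless tangle $T$, let $[T]$ be the complex of the diagram with $T$ in the disc. Then $C(D)$ is the sum of the $[T]$ over the smoothings $T$ of the crossings in the disc, each shifted by its number of $B$-smoothings, with the saddles in the disc added to the differential. We use Lemma~\ref{lem:local}(2) and (3) throughout.

\medskip
\noindent Reidemeister I: Let $T$ be a single arc. A positive curl gives
\[ [T\sqcup O]\xrightarrow{m}[T]\{1\}. \]
The subcomplex $\iota[T]\to[T]\{1\}$ cancels, leaving $[T]\{-1\}$. A negative curl gives
\[ [T]\xrightarrow{\Delta}[T\sqcup O]\{1\}. \]
Here the image of $\iota$ is a subcomplex $[T]\{2\}$, and the quotient cancels because $\epsilon\Delta=\id$.

\medskip
\noindent Reidemeister II: Let $1$ be the two parallel strands and $e$ the other crossingless pairing of their ends. The complex is
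\[ [e]\longrightarrow [e\sqcup O]\{1\}\oplus[1]\{1\}\longrightarrow[e]\{2\}. \]
The subcomplex $\iota[e]\{1\}\to[e]\{2\}$ cancels. This leaves $[e]\to[e]\oplus[1]\{1\}$, with first component $\epsilon\Delta=\id$. Now $[1]\{1\}$ is a subcomplex whose quotient cancels.

\medskip
\noindent Reidemeister III: Let $\sigma_1,\sigma_2$ be the generators of the three-strand braid group, drawn so that $\sigma_j$ has $A$-smoothing $1$ and $B$-smoothing the cup-cap tangle $e_j$. Up to rotation there are two unoriented third moves, namely $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ and the move between the inverse braids. The latter follows from the former and second moves. The smoothings of $\sigma_1\sigma_2\sigma_1$ are
\begin{gather*}
AAA=1,\qquad BAA=AAB=e_1,\qquad ABA=e_2,\\
BBA=e_1e_2,\qquad ABB=e_2e_1,\qquad BAB=e_1\sqcup O,\qquad BBB=e_1 .
\end{gather*}
The only saddle in the disc that leaves $BAB$ merges $O$ into the third strand. So the subcomplex $\iota[e_1]\{2\}\to[BBB]\{3\}$ cancels. In the quotient, $\epsilon$ identifies the rest of $[BAB]\{2\}$ with $[e_1]\{1\}$, and the two arrows into it, from $BAA$ and $AAB$, both become $\epsilon\Delta=\id$.

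Let $M$ be the sum of the summands $AAA$, $ABA$, $BBA$, $ABB$ and the diagonal $\{(z,z)\}\subset[BAA]\oplus[AAB]$. It is a subcomplex, because the two arrows $1\to e_1$ are equal and because the boundary of $(z,z)$ has $BAB$-component $z+z=0$. The quotient by $M$ cancels, through the map $(z,z')\mapsto z+z'$. We are left with
\[ M=\Big(\,[1]\longrightarrow\big([e_1]\oplus[e_2]\big)\{1\}\longrightarrow\big([e_1e_2]\oplus[e_2e_1]\big)\{2\}\,\Big), \]
where each of the six arrows is the saddle that inserts the missing letter. This description is symmetric in the indices $1$ and $2$, so $\sigma_2\sigma_1\sigma_2$ reduces to the same complex.

\medskip
The shifts found for the four moves are $-1$, $2$, $1$ and $0$. They are offset by the changes $1$, $-2$, $-1$ and $0$ in $n_+-2n_-$. We therefore have an isomorphism preserving $q$.

Finally, all these complexes split according to the directions of the part of the diagram outside the disc, and every inclusion, quotient map and identification above respects the splitting. An orientation of the link is determined by those directions. By Theorem~\ref{thm:basis}, the isomorphism therefore carries the line spanned by $[o]$ onto the corresponding line for $D'$.
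\end{proof}

An orientation $\theta$ of the surface of a cobordism induces an orientation $\theta|_D$ of each diagram $D$ in the sequence.

\begin{prop}[Compare {\cite[Proposition 4.1]{Ras}}]\label{prop:cob}
A cobordism $F$ from $D$ to $D'$ gives a map $\phi_F:H(D)\to H(D')$ of filtered degree $\chi(F)$ such that
\[ \phi_F[o]=\sum_{\theta:\ \theta|_D=o}\big[\theta|_{D'}\big], \]
where $\theta$ runs over the orientations of $F$.
\end{prop}

\begin{proof}
For a Reidemeister move, use Proposition~\ref{prop:reid}. For a birth, death or saddle, apply the map of the same name to every state. This commutes with $\partial$, and has filtered degree $1$, $1$ or $-1$ by Lemma~\ref{lem:local}. In these three cases the formula is the definition of the map. Both assertions pass to composites, since Euler characteristics add and an orientation of a composite is a pair of orientations that agree on the middle diagram.
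\end{proof}

\subsection{Genus Bounds and Positive Diagrams}

\begin{thm}[Dye, Kaestner and Kauffman \cite{DKK}]\label{thm:main}
If the virtual knot $K$ has a positive diagram with $n$ crossings and $r$ Seifert circles, then
\[ g_s(K)=\frac{n-r+1}{2}. \]
More generally, a positive diagram of a virtual link $L$, with $\ell$ components and $k$ pieces, satisfies $2g_s(L)=n-r+2k-\ell$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:seifert} gives the upper bound. For the lower bound, let $o$ be the orientation of the diagram, and let $F$ be a connected cobordism of genus $g$ to $U$. Label the orientations of the Seifert circles so that $o=x_1\cdots x_r$. The Seifert state is shifted by $n_-+(n_+-2n_-)=w=n$.

For a knot, we have $q([o])\ge r-2r+n=n-r$. Exactly one orientation of $F$ restricts to $o$, so $\phi_F[o]$ is an orientation of $U$. By Example~\ref{exa:unknot} and Proposition~\ref{prop:cob},
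\[ -1=q(\phi_F[o])\ \ge\ n-r-2g , \]
as required.

For a link, let $p_j$ and $\bar p_j$ be the products of the $x_a$ and of the $1-x_a$, respectively, over the Seifert circles of the $j$th piece. Put
\[ z=p_1\prod_{j=2}^k(p_j+\bar p_j). \]
The leading terms cancel in each factor $p_j+\bar p_j$, so $\deg z\le r-k+1$ and $q(z)\ge n-r+2k-2$. Also, $z$ is the sum of the link orientations obtained from $o$ by reversing any set of pieces other than the first. Of these, only $o$ extends over the connected surface $F$. So $\phi_F[z]$ is again an orientation of $U$. Since $\chi(F)=1-2g-\ell$, we get
\[ -1\ \ge\ (n-r+2k-2)+(1-2g-\ell), \]
that is, $2g\ge n-r+2k-\ell$.
\end{proof}

Positivity entered only through the equation $w=n$. For an arbitrary diagram the same lines prove the slice-Bennequin inequality $2g_s(L)\ge w-r+2k-\ell$. See \cite{Pl,Sh} for its derivation from the classical Rasmussen invariant, and \cite{Rus} for sharper bounds for virtual knots.

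\begin{defn}
For a virtual knot $K$, let $s_{min}(K)$ and $s_{max}(K)$ be the least and greatest values of $q$ on the nonzero classes of $H(D)$, and let $s(K)$ be their average. By Proposition~\ref{prop:reid}, these do not depend on the diagram $D$.
\end{defn}

\begin{thm}[Compare \cite{Ras,DKK}]\label{thm:s}
Every virtual knot satisfies $|s(K)|\le 2g_s(K)$. For a positive diagram, $s(K)=n-r+1$.
\end{thm}

\begin{proof}
Take a connected cobordism of genus $g$ from $K$ to $U$. By Proposition~\ref{prop:cob}, both it and its reverse induce isomorphisms of filtered degree $-2g$. Hence $s_{min}(K)$ is within $2g$ of $s_{min}(U)=-1$, and $s_{max}(K)$ is within $2g$ of $s_{max}(U)=1$. Averaging gives the inequality.

For a positive diagram, the basis classes $[p_1]$ and $[\bar p_1]$ have $q\ge n-r$, and $[p_1+\bar p_1]$ has $q\ge n-r+2$. So $s(K)\ge n-r+1=2g_s(K)$, and equality follows.
\end{proof}

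\begin{exa}
Let $v$ be the virtual crossing of two strands. The closure of $v\sigma_1^{2t}$, for $t\ge0$, is a positive knot with $2t$ crossings and one Seifert circle. It has $s=2t$ and slice genus $t$, in agreement with \cite{DKK}.
\end{exa}

\appendix
\section{Signs and the Rational Invariant}

We now carry the argument over to $\QQ$ and identify the resulting invariant with the invariant $\overline{s}$ of \cite{DKK}. The idea of obtaining signs from an ordering of the cycles is Manturov's \cite{Man}.

\subsection{The Sign Rule}

Let $\Lambda(S)$ be the top exterior power of the $\QQ$-vector space with basis the cycles of $S$. We write exterior products by juxtaposition. Let $V(S)$ now be the space of functions from the orientations of $S$ to the line $\Lambda(S)$, with $\deg$ and $q$ as before.

At each saddle, call one of the two arcs to be removed the \emph{first} arc. Given an orientation that survives the saddle, let $a$ and $b$ be the ends at which the first and the second arc leave the site. Write $\cyc{a}$ for the cycle through $a$ in the state under consideration. The saddle acts on orientations as before, and on their coefficients by
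\begin{equation}\label{eq:sign}
\cyc{a}\cyc{b}\,\omega\mapsto\cyc{a}\,\omega\quad\text{(merge)},\qquad
\cyc{a}\,\omega\mapsto\cyc{a}\cyc{b}\,\omega\quad\text{(split)},
\end{equation}
where $\omega$ is a product of the other cycles. Exchanging the two arcs negates the map. At a crossing this is undone by negating the states with $B$ there, so the choice of first arcs is immaterial.

\begin{lem}\label{lem:anti}
Saddles at disjoint sites anticommute.
\end{lem}

\begin{proof}
Fix an orientation that survives both saddles, since otherwise both composites vanish. Let $a,b$ and $a',b'$ be the exits at the two sites. We have a square of lines and isomorphisms. The two formulas in \eqref{eq:sign} are mutually inverse, so we may test anticommutativity from any corner. Start from a corner with the most cycles. There one saddle merges $\alpha=\cyc{a}$ with $\beta=\cyc{b}$, and the other merges $\alpha'=\cyc{a'}$ with $\beta'=\cyc{b'}$. Exchanging the exits at a site negates both composites, so there are three cases.
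\begin{enumerate}
\item The four cycles are distinct, and merge to $\gamma$ and $\gamma'$. The composites send $\alpha\beta\alpha'\beta'$ to $\gamma'\gamma$ and to $\gamma\gamma'$.
\item $\alpha=\alpha'$ and $\beta\ne\beta'$. One composite sends $\alpha\beta\beta'$ to the merged cycle, and the other sends $\alpha\beta'\beta$ to it.
\item $\alpha=\alpha'$ and $\beta=\beta'$. The composites send $\alpha\beta$ to $\cyc{a'}\cyc{b'}$ and to $\cyc{a}\cyc{b}$. In the final state, the strand leaving $a$ follows $\alpha$ to the other site and exits at $b'$. So $\cyc{a}=\cyc{b'}$, and likewise $\cyc{b}=\cyc{a'}$.
\end{enumerate}
In each case the composites differ by a sign.
\end{proof}

\subsection{The Proofs over the Rationals}

Define $\iota(f\omega)=f\,O\omega$ and $\epsilon\big((f+xg)\,O\omega\big)=g\,\omega$, where $x=1$ on the counterclockwise orientation of $O$. By \eqref{eq:sign}, these anticommute with saddles elsewhere. A map that anticommutes with $\partial$ induces a map on homology just as a chain map does. The following is a complete list of the changes to the proofs.

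\emph{Lemma~\ref{lem:local}.} Reversing the orientation at a site leaves the merge formula in \eqref{eq:sign} unchanged. It negates the split formula, because the two ends of the first arc lie on different new cycles. So the polynomial formulas for merges and splits hold up to an overall sign, and (1) and (2) follow. In (3), we have $m\iota=\pm\id$ according to which arc is first. We also have $\epsilon\Delta=\pm\id$, because reversing the orientation at the site changes the signs of both $\Delta$ and $\epsilon$.

\emph{Theorem~\ref{thm:basis}.} Lemma~\ref{lem:anti} gives $\partial^2=0$. A summand with a crossing $\tau$ of the third kind is the cone of the isomorphism $\partial_\tau$, so it is acyclic. The generators $[o]$ are now defined up to sign.

\emph{Proposition~\ref{prop:reid}.} The first two moves are treated as before. For the third, draw the braids vertically and let the left arc be first at each crossing. The two arrows $1\to e_1$ are still equal. Consider the two splits into $BAB$, with the left side of $O$ directed upwards. The exit $a$ lies on $O$ for the split at the lower crossing, and off $O$ for the split at the upper one. So the two maps $\epsilon\Delta$ have opposite signs, and $z+z'$ is replaced by $\pm(z-z')$. Hence $M$ is again a subcomplex whose quotient cancels. Its six arrows are saddles with the left arc first, so it is again the same for both sides of the move. The last paragraph of the proof shows that $[o]$ goes to a nonzero multiple of the corresponding generator.

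\emph{Proposition~\ref{prop:cob} and Theorems~\ref{thm:main} and~\ref{thm:s}.} Each term in the formula for $\phi_F$ acquires a nonzero coefficient, which affects nothing. In $p_j+\bar p_j$, replace the plus by whichever sign cancels the leading terms.

\subsection{Comparison with the Cut Locus Construction}

The Khovanov-Lee complex of \cite[Sections 3 and 4]{DKK} assigns a copy of $\QQ[X]/(X^2-1)$ to each cycle of a state. The cycles are ordered, and each has a marked point. Read $X$ as the function equal to $1$ on the orientation of the cycle that agrees with the source-sink orientation at the marked point, and to $-1$ on the other. Use the ordering to trivialize $\Lambda(S)$. This identifies their filtered vector space with ours.

The source-sink orientation reverses at each cut locus. So their conjugations $X\mapsto-X$ simply rewrite a function in the variables $X_1,X_2$ measured against the source-sink orientation at the crossing being resmoothed. The orientations that survive the saddle are those with $X_1=X_2$. Their multiplication sets $X_1=X_2$, their comultiplication is $f(X)\mapsto(X_1+X_2)f(X_1)$, and their single cycle map is zero. Their permutation signs bring the cycles at the site to the front, in the order given by labels $1$ and $2$ in a fixed picture of the crossing.

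Take the arc labeled $1$ in the $A$-smoothing to be first. Their merges are then ours. Their splits are $\rho_+$ or $\rho_-$ times ours, according to the sign of the crossing, for constants $\rho_\pm\in\{2,-2\}$. In the two-crossing diagram of one circle lying over another, the crossings have opposite signs, and each path around the square is a split followed by a merge, with nonzero composite. A differential therefore requires $\rho_+=\rho_-$; call this number $\rho$. The quantity $i(S)+\|S\|$ is unchanged by a merge and increases by two under a split. Hence multiplying $V(S)$ by $\rho^{\lfloor (i(S)+\|S\|)/2\rfloor}$ is a filtered isomorphism from our complex to theirs.

Thus over $\QQ$ our invariant $s$ is the invariant $\overline{s}$ of \cite{DKK}, and Theorem~\ref{thm:s} gives $|\overline{s}(K)|\le 2g_s(K)$ for every virtual knot $K$.

\end{document}
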